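\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Rnp}{\mathbb R^{n+1}_+}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{(-\Delta_p)^s}

\begin{document}

\title[Unique continuation for the singular fractional $p$-Laplacian]{Nodal domains of the extension and the strong unique continuation property for the singular fractional $p$-Laplacian}
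\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlinear nonlocal equation
\[
\fp u=V(x)|u|^{p-2}u,\qquad 0<s<1,\quad 1<p<2.
\]
In dimension one, and for radial solutions in every dimension, we prove a doubling inequality and the strong unique continuation property. The potential is bounded, and is also assumed nonpositive when $sp\le1$. In particular, the homogeneous equation is covered for every $s$. The proof has two parts:
\begin{itemize}
\item[(i)] in every dimension, the \emph{linear} Caffarelli--Silvestre extension of $|u|^{p-2}u$ obeys a local maximum principle and local estimates without tail terms;
\item[(ii)] under the symmetry assumption, a count of the nodal domains of this extension replaces the monotonicity of the frequency.
\end{itemize}
The case of non-radial solutions in dimension $n\ge2$ remains open.
\end{abstract}

\maketitle
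\tableofcontents

\section{Introduction}\label{S:intro}

The study of unique continuation for nonlocal operators began with M. Riesz \cite{Ri}, who showed that $u$ and $(-\Delta)^su$ cannot both vanish in an open set unless $u\equiv0$. The \emph{strong} property, in which the solution is only assumed to be flat at one point, came much later. Fall and Felli \cite{FF} obtained it by combining the frequency method of Garofalo and Lin \cite{GL} with the extension of Caffarelli and Silvestre \cite{CS}, and R\"uland \cite{Ru} by Carleman estimates. Banerjee and Garofalo \cite{BG} then treated $(\p_t-\Delta)^s$, by means of a nonlocal version of Poon's monotonicity formula \cite{Po}. In all these works the principal part is linear, and the equation becomes a local boundary value problem in one more variable.

This paper concerns the same question for the model operator with a nonlinear principal part, the fractional $p$-Laplacian
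\[
\fp u(x)=\operatorname{p.v.}\int_{\Rn}\frac{|u(x)-u(z)|^{p-2}(u(x)-u(z))}{|x-z|^{n+sp}}\,dz .
\]
Throughout, $0<s<1$ and $1<p<2$. We consider weak solutions of
\begin{equation}\label{e0}
\fp u=V(x)|u|^{p-2}u\qquad\text{in an open set }\Om\subset\Rn,
\end{equation}
where $V\in L^\infty(\Om)$. Outside $\Om$ nothing is required of $u$ except the usual integrability of its tail. No frequency function or Carleman estimate is known for \eqref{e0}.

\begin{dfn}\label{d1}
A solution $u$ \emph{vanishes to infinite order} at $x_0\in\Om$ if $\sup_{B_r(x_0)}|u|=O(r^N)$ as $r\to0^+$, for every $N>0$.
\end{dfn}

Solutions are locally H\"older continuous, so one obtains the same notion if the supremum is replaced by $\int_{B_r(x_0)}|u|^{p-1}$. We use the following two hypotheses.
\begin{itemize}
\item[(S)] Either $n=1$ and $\Om$ is an interval, or $n\ge2$, $\Om$ is a ball or an annulus centered at the origin, and $u$ is radial in $\Rn$.
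\item[(V)] Either $sp>1$, or $V\le0$.
\end{itemize}
No symmetry of $u$ is assumed when $n=1$. Our main result is the following.

\begin{thrm}[Strong unique continuation property]\label{main}
Let $u$ be a weak solution of \eqref{e0}, and assume \textup{(S)} and \textup{(V)}. If $u$ vanishes to infinite order at a point of $\Om$, then $u=0$ a.e. in $\Rn$.
\end{thrm}

It follows from a quantitative statement.

\begin{thrm}[Doubling and zeros]\label{doubling}
Let $u\not\equiv0$ be a weak solution of \eqref{e0}, and assume \textup{(S)} and \textup{(V)}. For every compact set $F\subset\Om$ there are $C,r_0>0$, depending on $u$ and $F$, such that
\begin{equation}\label{doub}
\sup_{B_{2r}(x_0)}|u|\le C\sup_{B_r(x_0)}|u|,\qquad x_0\in F,\quad 0<r<r_0.
\end{equation}
Moreover, the zeros of $u$ in $F$ are finite in number if $n=1$, and lie on finitely many spheres $\{|x|=t\}$, $t\ge0$, if $n\ge2$.
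\end{thrm}

The main tool is the function
\begin{equation}\label{U}
U(x,y)=c_{n,sp}\int_{\Rn}\frac{y^{sp}\,|u(z)|^{p-2}u(z)}{(|x-z|^2+y^2)^{(n+sp)/2}}\,dz,\qquad x\in\Rn,\ y>0,
\end{equation}
where $c_{n,sp}$ gives the kernel unit mass. This is the Caffarelli--Silvestre extension, of order $sp/2$, of $|u|^{p-2}u$. It is continuous in $\Rnp\cup\Om$, where we identify $x$ with $(x,0)$. A \emph{nodal domain} of $U$ is a connected component of $\{U\ne0\}$ in $\Rnp\cup\Om$.

Equation \eqref{e0} does not translate into a local boundary condition for $U$. Our second central result shows that $U$ nevertheless behaves as if it satisfied one. It holds in every dimension, without symmetry. Set
\[
\kappa(x)=\int_{\{z\in\Rn:\ u(z)=0\}}\frac{dz}{|x-z|^{n+sp}}\in[0,\infty].
\]

\begin{thrm}[Local maximum principle]\label{mp}
There is $c_0=c_0(n,s,p)>0$ with the following property. Let $u$ be a weak solution of \eqref{e0}, and let $\omega\Subset\Om$ be an open set such that either
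\begin{itemize}
\item[(a)] $V\le\kappa$ a.e. in $\omega$ (for instance, $V\le0$), or
\item[(b)] $sp>1$ and $|\omega|^{sp/n}\|V\|_\infty\le c_0$.
\end{itemize}
Then no nodal domain of $U$ is compactly contained in $\Rnp\cup\omega$.
\end{thrm}

We give two further consequences. The first does not need (V).

\begin{cor}\label{meas}
Let $u\not\equiv0$ be a weak solution of \eqref{e0} satisfying \textup{(S)}, with an arbitrary $V\in L^\infty(\Om)$. Then $\{u=0\}\cap\Om$ has measure zero.
\end{cor}

\begin{cor}\label{eig}
Let $sp>1$, and let $u\in W^{s,p}(\R)$, $u\not\equiv0$, vanish outside $(-1,1)$ and solve $\fp u=\lambda|u|^{p-2}u$ in $(-1,1)$. Then $u$ has at most $C(s,p)\lambda^{1/(sp)}$ zeros in $(-1,1)$, each of finite order.
\end{cor}

The closest earlier results are recent. Building on an idea of Berger and Schilling \cite{BS}, Prasad \cite{Pr} proved that solutions of fractional $p$-Laplace equations, elliptic or parabolic, cannot vanish in an open set unless they vanish everywhere. Grube \cite{Gr} replaced the open set by a point, for sufficiently regular solutions, under a Carleman condition on the moments of $|u|^{p-1}$. That condition is much stronger than flatness, and he asks whether vanishing to infinite order is enough. For the solutions of \eqref{e0} covered by (S) and (V), Theorem \ref{main} answers this affirmatively. To our knowledge it is the first strong unique continuation theorem, in the usual sense, for $1<p<2$.

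Hypothesis (S) makes the extension a function of two variables. Our results are thus the nonlocal counterpart of the planar theorems for the $p$-Laplacian \cite{Al,BI,Ma}. For the local operator too, unique continuation is open in higher dimensions, apart from symmetric solutions \cite{Me}.

Several ingredients come from elsewhere. The function $|u|^{p-2}u$ is already the central object in \cite{Pr,Gr}. A different extension formula for $\fp$, with boundary data that depend on the point of evaluation, appears in \cite{dTGV}. For $p=2$, nodal domains of the extension were used in \cite{BK,FL,FLS}; see also \cite{AM} for the Steklov problem. The principle that a planar solution with few sign changes has bounded doubling is classical, see \cite{NPS} and its references. What is new here is Theorem \ref{mp}, the local estimates for $U$, and their use for \eqref{e0}.

The paper is arranged as follows.
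\begin{itemize}
\item Section \ref{S:fp} fixes the notation and lists the known regularity results that we need.
\item Section \ref{S:ext} contains the proof of Theorem \ref{mp}.
\item In Section \ref{S:loc} we prove estimates for $U$ that involve only its values in a half ball.
\item In Section \ref{S:count} we count nodal domains and deduce a doubling inequality for $U$.
\item In Section \ref{S:proof} we return to $u$ and prove the remaining results.
\end{itemize}

We end with three remarks on the scope of the results.
\begin{itemize}
\item[1)] We fall short of the full problem. Sections \ref{S:fp}--\ref{S:loc} hold in all dimensions, but Section \ref{S:count} is planar, and we do not know whether Theorem \ref{main} is true without (S).
\item[2)] When $sp\le1$ and $V$ takes positive values we obtain only Corollary \ref{meas}, because the Poincar\'e inequality of Lemma \ref{poinc} requires $sp>1$.
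\item[3)] The restriction $p<2$ enters through the upper bound in \eqref{J} below, and through $sp<2$.
\end{itemize}

\section{The fractional $p$-Laplacian}\label{S:fp}

We write
\[
q=p-1\in(0,1),\qquad \alpha=sp\in(0,2),\qquad a=1-\alpha,
\]
and
\[
J(t)=|t|^{p-2}t,\qquad K(h)=|h|^{-n-\alpha},\qquad [v]_A^p=\iint_{A\times A}|v(x)-v(z)|^pK(x-z)\,dx\,dz.
\]
Unless stated otherwise, constants $C,c>0$ depend only on $n,s,p$. The function $J$ is odd, increasing and H\"older continuous with exponent $q$. Since $J(t-\tau)+J(\tau)=J(\tau)-J(\tau-t)$, it follows that
\begin{equation}\label{J}
0\le\operatorname{sgn}(t)\,\big(J(t-\tau)+J(\tau)\big)\le2|t|^q,\qquad t,\tau\in\R.
\end{equation}

\begin{dfn}
Let $u\in W^{s,p}_{loc}(\Om)$ satisfy $\int_{\Rn}|u|^q(1+|z|)^{-n-\alpha}dz<\infty$. It is a \emph{weak solution} of $\fp u=f$ in $\Om$ if
\[
\cE(u,\vf):=\frac12\iint_{\Rn\times\Rn}J(u(x)-u(z))\,(\vf(x)-\vf(z))\,K(x-z)\,dx\,dz=\int_\Om f\vf
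\]
for every $\vf\in W^{s,p}(\Rn)$ with compact support in $\Om$.
\end{dfn}

Weak solutions of \eqref{e0} are locally H\"older continuous in $\Om$, see \cite{Co}, and we always use the continuous representative. We need the following known facts.

\begin{thrm}\label{known}
Let $v\in W^{s,p}(B_1)\cap L^\infty(\Rn)$ be a weak solution of $\fp v=f$ in $B_{3/4}$, with $f\in L^\infty(B_{3/4})$. Then:
\begin{itemize}
\item[(i)] $\|v\|_{C^{\beta_0}(B_{1/2})}\le C\big(\|v\|_\infty+\|f\|_\infty^{1/q}\big)$ for some $\beta_0=\beta_0(n,s,p)\in(0,1)$;
\item[(ii)] $[v]^p_{B_{2/3}}\le C\big(\|v\|_\infty^p+\|f\|_\infty\|v\|_\infty\big)$;
\item[(iii)] if $v\ge0$ in $\Rn$, $f\ge0$ near $0$ and $v(0)=0$, then $v=0$ near $0$.
\end{itemize}
\end{thrm}

Part (i) is the interior H\"older estimate, and (iii) follows from the weak Harnack inequality for nonnegative supersolutions. Both are in \cite[Section 5]{IMS}; for (i) see also \cite{GaL}. Part (ii) is the Caccioppoli inequality, obtained by testing with $v\eta^p$ for a cut-off $\eta$, see \cite{BP,Co}.

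The next lemma uses only the interactions inside $A$. Its proof follows the slicing method of Loss and Sloane \cite{LS}.

\begin{lemma}\label{poinc}
Let $\alpha>1$, let $A\subset\Rn$ be bounded and open, and let $v\in C(\overline A)$ vanish on $\p A$. Then
\[
\int_A|v|^p\le C|A|^{\alpha/n}[v]_A^p.
\]
\end{lemma}

\begin{proof}
Let $I$ be an interval and let $f\in C(\overline I)$ vanish at an endpoint. The fractional Morrey inequality gives
\[
\int_I|f|^p\le C|I|^\alpha\iint_{I\times I}|f(t)-f(t')|^p|t-t'|^{-1-\alpha}dt\,dt'.
\]
For $x\in A$ and $\theta\in\mathbb S^{n-1}$, let $\ell(x,\theta)$ be the length of the component of $\{t:x+t\theta\in A\}$ that contains $0$. Write $x-z$ in polar coordinates, and apply the inequality above to each component of the intersection of $A$ with each line. This gives
\[
[v]_A^p\ge c\int_A|v(x)|^p\int_{\mathbb S^{n-1}}\ell(x,\theta)^{-\alpha}\,d\theta\,dx.
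\]
The segments through $x$ of lengths $\ell(x,\theta)$ lie in $A$, so $\int\ell(x,\theta)^n\,d\theta\le C|A|$. By Jensen's inequality, $\int\ell(x,\theta)^{-\alpha}d\theta\ge c|A|^{-\alpha/n}$.
\end{proof}

\section{The extension and the local maximum principle}\label{S:ext}

From now on $u$ is a weak solution of \eqref{e0}, and
\[
g=J(u).
\]
We denote by $Pf$ the Poisson integral of $f$ with the kernel in \eqref{U}, so that $U=Pg$. By \cite{CS}, every Poisson integral solves
\[
L_aU:=\operatorname{div}(y^a\nabla U)=0\qquad\text{in }\Rnp.
\]
In particular $U$ is real analytic in $\Rnp$, and the classical maximum principles apply there. Also, $U(x,y)\to g(x)$ as $y\to0^+$, locally uniformly in $\Om$ and almost everywhere in $\Rn$. Hence, if $U$ vanishes in an open subset of $\Rnp$, then $u=0$ a.e.

The key point is that the region outside a bounded nodal domain can only push $u$ towards zero.

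\begin{lemma}\label{force}
Let $\cO$ be a nodal domain on which $U>0$, compactly contained in $\Rnp\cup\Om$. Let $A=\{x:(x,0)\in\cO\}$. Then $A\ne\emptyset$,
\begin{equation}\label{f1}
\int_{\Rn\setminus A}g(z)K(x-z)\,dz\le0\qquad\text{for all }x\in A,
\end{equation}
and
\begin{equation}\label{f2}
0<\tfrac12[u]_A^p\le\int_A(V-\kappa)^+u^p.
\end{equation}
\end{lemma}

\begin{proof}
The function $U$ vanishes on $\overline\cO\setminus\cO$, so $A\neq\emptyset$ by the maximum principle. The set $A$ is open and bounded, $u>0$ in $A$, and $u=0$ on $\p A$. Thus $u$ is not constant in $A$, which gives the first inequality in \eqref{f2}.

The function $g\mathbf 1_A$ is continuous and nonnegative, with compact support. Hence $U_A=P(g\mathbf 1_A)$ is nonnegative and continuous in $\overline{\Rnp}$. We have $U=U_A$ on $A$, and $U=0\le U_A$ on $\overline\cO\setminus\cO$. By the maximum principle, $U\le U_A$ in $\cO$. If $x\in A$ and $y$ is small, then $(x,y)\in\cO$, and so
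\[
0\ge y^{-\alpha}(U-U_A)(x,y)=c_{n,\alpha}\int_{\Rn\setminus A}\frac{g(z)\,dz}{(|x-z|^2+y^2)^{(n+\alpha)/2}}.
\]
Letting $y\to0^+$ proves \eqref{f1}.

Now fix $x\in A$. By \eqref{f1},
\begin{align}\label{f3}
\int_{\Rn\setminus A}J(u(x)-u(z))K(x-z)\,dz&\ge\int_{\Rn\setminus A}\big(J(u(x)-u(z))+J(u(z))\big)K(x-z)\,dz\\
&\ge\kappa(x)\,u(x)^q.\notag
\end{align}
For the last step, note that the integrand is nonnegative by \eqref{J}, and equals $u(x)^qK(x-z)$ wherever $u(z)=0$.

For $\ve>0$ let $\vf_\ve=(u-\ve)^+\mathbf 1_A$. This function has compact support in $A$, and it coincides with the product of $(u-\ve)^+$ and a smooth cut-off. It is therefore an admissible test function. We split $\cE(u,\vf_\ve)$ into the interactions within $A$ and those between $A$ and its complement, and use \eqref{f3} for the latter:
\[
\frac12\iint_{A\times A}J(u(x)-u(z))(\vf_\ve(x)-\vf_\ve(z))K(x-z)\le\int_A(V-\kappa)u^q\vf_\ve\le\int_A(V-\kappa)^+u^p.
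\]
The integrand on the left is nonnegative. Fatou's lemma, as $\ve\to0^+$, gives \eqref{f2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mp}]
Suppose that such a nodal domain exists. Replacing $u$ by $-u$ if necessary, we may apply Lemma \ref{force}, with $A\subset\omega$. In case (a), the right-hand side of \eqref{f2} is zero, a contradiction. In case (b), Lemma \ref{poinc} gives
\[
0<\tfrac12[u]_A^p\le\|V\|_\infty\int_Au^p\le Cc_0[u]_A^p<\infty,
\]
which is impossible if $Cc_0<1/2$.
\end{proof}

\section{Local estimates for the extension}\label{S:loc}

For $X\in\overline{\Rnp}$ set
\[
\B_r^+(X)=\{Y\in\overline{\Rnp}:|Y-X|<r\},\qquad\G(X,r)=\sup_{\B_r^+(X)}|U|.
\]
We omit the center when it is the origin. We call $\B_r^+(X)$ \emph{admissible} if its closure is contained in $\Rnp\cup\Om$ and $r^\alpha\|V\|_\infty\le1$.

The usual estimates for $\fp$ contain the tail of $|u|$. This is of no use near a point where $u$ is flat, since the tail is then much larger than the solution. The estimates below keep the cancellations in the tail.

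The change $u\mapsto\mu\,u(x_0+r\,\cdot)$, with $\mu>0$, preserves the form of \eqref{e0}. It multiplies $\|V\|_\infty$ by $r^\alpha$, and turns $U$ into $\mu^qU(x_0+r\,\cdot)$. We may thus work in $\B_1^+$. Assume that this ball is admissible, and put
\[
v=u\mathbf 1_{B_1},\qquad U_1=P(g\mathbf 1_{B_1}),\qquad W=U-U_1=c_{n,\alpha}\,y^\alpha H,
\]
where
\[
H(x,y)=\int_{|z|\ge1}\frac{g(z)\,dz}{(|x-z|^2+y^2)^{(n+\alpha)/2}}
\]
is smooth for $|x|^2+y^2<1$.

\begin{lemma}\label{trunc}
In the weak sense in $B_{3/4}$,
\begin{equation}\label{veq}
\fp v=H(\cdot,0)+b,\qquad\text{with }|b(x)|\le C|g(x)|.
\end{equation}
If moreover $\G(0,1)\le1$, then
\begin{equation}\label{Wb}
|W|\le Cy^\alpha\ \text{ in }\B^+_{3/4},\qquad\text{and so}\qquad|H(\cdot,0)|\le C\ \text{ in }B_{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
If $\vf$ is supported in $B_{3/4}$, then
\[
\cE(v,\vf)-\cE(u,\vf)=\int\vf(x)\int_{|z|\ge1}\big(g(x)-J(u(x)-u(z))\big)K(x-z)\,dz\,dx.
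\]
Hence \eqref{veq} holds with
\[
b(x)=V(x)g(x)+\int_{|z|\ge1}\big(g(x)-J(u(x)-u(z))-J(u(z))\big)K(x-z)\,dz,
\]
and the bound for $b$ follows from \eqref{J}.

Assume now that $\G(0,1)\le1$. Then $|g|\le1$ in $B_1$, so $|U_1|\le1$ and $|W|\le2$ in $\B_1^+$. Also $W=0$ on $B_1$. For $x_1\in B_{3/4}$, the function
\[
\psi(x,y)=|x-x_1|^2-\frac n{2-\alpha}y^2+\Big(1+\frac n{2-\alpha}\Big)y^\alpha
\]
solves $L_a\psi=0$, and $\psi\ge|x-x_1|^2+y^2$ for $0\le y\le1$. By comparison, $|W|\le128\,\psi$ in $\B^+_{1/8}(x_1)$. Thus $|W(x_1,y)|\le Cy^\alpha$ for $y<1/8$. For $y\ge1/8$ the bound is trivial.
\end{proof}

\begin{lemma}[H\"older estimate]\label{holder}
There is $\beta=\beta(n,s,p)\in(0,1)$ such that, for every admissible ball $\B_\rho^+(X_1)$,
\[
|U(X)-U(X_1)|\le C\Big(\frac{|X-X_1|}\rho\Big)^\beta\G(X_1,\rho),\qquad X\in\B_\rho^+(X_1).
\]
\end{lemma}

\begin{proof}
Suppose first that $\B_1^+$ is admissible and $\G(0,1)\le1$. By Lemma \ref{trunc} and Theorem \ref{known}(i), $\|g\|_{C^\beta(B_{1/2})}\le C$ for a fixed $\beta<\min(q\beta_0,\alpha)$. The Poisson formula then gives $|U_1(x,y)-g(x)|\le Cy^\beta$ in $\B^+_{1/4}$. Together with \eqref{Wb}, this yields
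\[
|U(x,y)-g(x)|\le Cy^\beta\qquad\text{in }\B^+_{1/4}.
\]
The interior gradient estimate, on balls of radius $y/4$, now gives $|\nabla U|\le Cy^{\beta-1}$ in $\B^+_{1/8}$. These bounds imply $\|U\|_{C^\beta(\B^+_{1/8})}\le C$.

In general we may assume that $|X-X_1|<\rho/100$. Write $X_1=(x_1,y_1)$. If $y_1\ge\rho/20$, we use the interior gradient estimate. Otherwise we apply the first step, rescaled, in $\B^+_{\rho/2}(x_1)\subset\B_\rho^+(X_1)$, noting that $X,X_1\in\B^+_{\rho/16}(x_1)$.
\end{proof}

The next lemma says that $U$ can be much larger than its trace only if it grows quickly.

\begin{lemma}\label{cauchy}
For every $\ve>0$ there is $\delta=\delta(\ve,n,s,p)>0$ with the following property. If $x_0\in\Om$, the ball $\B_r^+(x_0)$ is admissible, and
\[
\sup_{B_r(x_0)}|g|\le\delta\,\G(x_0,r),
\]
then $\G(x_0,r/2)\le\ve\,\G(x_0,r)$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling we obtain solutions $u_j$, with $\B_1^+$ admissible, such that
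\[
\sup_{\B_1^+}|U_j|=1,\qquad\sup_{B_1}|u_j|\to0,\qquad\sup_{\B^+_{1/2}}|U_j|>\ve.
\]
Define $v_j,W_j,H_j,b_j$ as above. Then $U_j-W_j\to0$ uniformly, and $b_j\to0$ uniformly in $B_{3/4}$.

By Lemma \ref{trunc} and Theorem \ref{known}(ii), $[v_j]_{B_{2/3}}\to0$. For $\vf\in C_0^\infty(B_{2/3})$ we have
\[
|\cE(v_j,\vf)|\le C_\vf\big([v_j]^q_{B_{2/3}}+\|v_j\|_\infty^q\big)\to0.
\]
Hence \eqref{veq} shows that $H_j(\cdot,0)\to0$ in the sense of distributions in $B_{2/3}$.

By \eqref{Wb} and interior estimates, $|W_j|\le Cy^\alpha$ and $|\nabla W_j|\le Cy^{\alpha-1}$ in $\B^+_{2/3}$. A subsequence therefore converges to some $W$, uniformly in $\B^+_{2/3}$ and locally in $C^1$ where $y>0$. The limit belongs to $H^1(\B^+_{2/3},y^a)$ and vanishes on $B_{2/3}$. For $\Phi$ smooth and compactly supported in $\{|X|<2/3\}$, an integration by parts gives
\[
\int_{\Rnp}y^a\,\nabla W_j\cdot\nabla\Phi=-\alpha\,c_{n,\alpha}\int_{\Rn}H_j(x,0)\Phi(x,0)\,dx\to0.
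\]
So $W$ is a weak solution of $L_aW=0$ in $\B^+_{2/3}$ whose trace and weighted normal derivative both vanish on $B_{2/3}$. Such a solution is identically zero, by \cite[Proposition 2.2]{Ru}. Thus $U_j\to0$ uniformly in $\B^+_{1/2}$, a contradiction.
\end{proof}

If $u=0$ in a ball contained in $\Om$, then Lemma \ref{cauchy} applies with every $\ve$, and $U$ vanishes in a half ball. We recover the weak unique continuation property, known from \cite{Pr}:
\begin{equation}\label{wucp}
\text{if }u\not\equiv0,\text{ then }u\text{ does not vanish identically in any open subset of }\Om.
\end{equation}

\begin{lemma}[Strong minimum principle]\label{hopf}
Let $u\not\equiv0$ and $x_0\in\Om$. If $U\ge0$ in some $\B_R^+(x_0)$, then $u(x_0)>0$.
\end{lemma}

\begin{proof}
Take $x_0=0$. By the strong maximum principle, $U>0$ in $\B_R^+\cap\{y>0\}$. For small $\rho$, the function
\[
\psi=y^\alpha\Big(\rho^2-|x|^2+\frac n{2+\alpha}y^2\Big)
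\]
solves $L_a\psi=0$. It is nonpositive on the bottom and the side of the cylinder $\{|x|<2\rho,\ 0<y<\rho/\sqrt n\}$, while $U$ has a positive minimum on the top. By comparison, $U(0,y)\ge c'y^\alpha$ for small $y$, with some $c'>0$ depending on $u$.

Divide by $y^\alpha$ and let $y\to0^+$. Since $g\ge0$ near $0$, monotone convergence gives
\[
\lim_{r\to0^+}\int_{|z|\ge r}g(z)K(z)\,dz\in(0,\infty].
\]
After rescaling we may therefore assume that $\B_1^+$ is admissible, $u\ge0$ in $B_1$, and $H(0,0)>0$.

Suppose that $u(0)=0$. Then the right-hand side of \eqref{veq} is positive near $0$, and $v\ge0$ in $\Rn$. By Theorem \ref{known}(iii), $u=0$ near $0$. This contradicts \eqref{wucp}.
\end{proof}

\section{Counting nodal domains}\label{S:count}

In this section we assume (S), and that $u\not\equiv0$. Define
\[
\begin{cases}
Q=\{(t,y):y>0\},\quad\pi(x,y)=(x,y),&\text{if }n=1,\\
Q=\{(t,y):t>0,\ y>0\},\quad\pi(x,y)=(|x|,y),&\text{if }n\ge2.
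\end{cases}
\]
Let $w(t,y)=U(te_1,y)$. Then $U=w\circ\pi$, the function $w$ is real analytic in $\{y>0\}$, and
\begin{equation}\label{weq}
\operatorname{div}(\sigma\nabla w)=0\ \text{ in }Q,\qquad\sigma=|t|^{n-1}y^a.
\end{equation}
We denote by $\Delta_r(Z)$ the open disc of center $Z$ and radius $r$ in the $(t,y)$-plane. Since $\pi$ maps $\B_r^+(X)$ onto $\Delta_r(\pi X)\cap\overline Q$,
\begin{equation}\label{supw}
\G(X,r)=\sup_{\Delta_r(\pi X)\cap\overline Q}|w|.
\end{equation}

Call an open set $\omega\Subset\Om$ \emph{good} if it satisfies (a) or (b) of Theorem \ref{mp} and, when $n\ge2$, is invariant under rotations. Fix a point $x_*$ that has a good neighborhood $\omega$, and write $\pi(x_*,0)=(t_*,0)$.

By \eqref{wucp}, there are $t_1<t_*<t_2$, as close to $t_*$ as we wish, with $w(t_1,0)\neq0$ and $w(t_2,0)\ne0$. When $n\ge2$ we take $t_1>0$ if $t_*>0$, and $t_1=-t_2$ if $t_*=0$. We also require that $te_1\in\omega$ for $t_1\le t\le t_2$, and that $(t_2-t_1)^\alpha\|V\|_\infty\le1$. Let $\Delta$ be the open disc with diameter $(t_1,t_2)\times\{0\}$, and set
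\[
D=\Delta\cap Q,\qquad S=\p\Delta\cap\overline Q,\qquad I=\{t:(t,0)\in\Delta\cap\overline Q\}.
\]
Thus $D$ is a half disc or a quarter disc, $S$ is its closed circular arc, and $I$ is its base.

On $S$ the function $w$ is real analytic where $y>0$, and it is nonzero near the endpoints with $y=0$. It therefore has finitely many zeros on $S$. The integer
\[
\cN=\text{number of connected components of }S\cap\{w\ne0\}
\]
will play the role of the frequency. In the rest of this section constants may also depend on $\cN$.

\begin{lemma}\label{count}
The closure of each component of $D\cap\{w\ne0\}$ contains a point of $S$ at which $w\ne0$. There are at most $\cN$ such components.
\end{lemma}

\begin{proof}
Since $D$ is convex, its intersection with any disc is connected. Hence each point of $\overline D\cap\{w\ne0\}$ lies in the closure of exactly one component, and this component depends on the point in a locally constant way.

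Let $\cC$ be a component, and suppose that $w=0$ on $\overline\cC\cap S$. Then $\cC^*=\overline\cC\cap\{w\ne0\}$ is relatively open in $\overline Q$, and $w$ vanishes on its relative boundary. Any component of $\pi^{-1}(\cC^*)$ is thus a nodal domain of $U$, compactly contained in $\Rnp\cup\omega$. This contradicts Theorem \ref{mp}.

So $\overline\cC$ contains a point of $S\cap\{w\neq0\}$, and with it a whole component of that set. Different $\cC$ contain different components in their closures, which proves the bound.
\end{proof}

Since $D$ is simply connected, \eqref{weq} provides a stream function $w^*$ in $D$, with
\[
w^*_t=-\sigma w_y,\qquad w^*_y=\sigma w_t.
\]
For a constant $\sigma_0>0$, the map $F=w+iw^*/\sigma_0$ satisfies
\[
|DF|^2=\Big(\frac\sigma{\sigma_0}+\frac{\sigma_0}\sigma\Big)\det DF,
\]
so it is locally quasiregular. By Stoilow's theorem \cite[Section 5.5]{AIM}, on each disc compactly contained in $D$ it has the form $f\circ\chi$. Here $\chi$ is a quasiconformal map onto the unit disc $\D$ that sends the center to $0$, and $f$ is holomorphic.

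\begin{lemma}\label{valence}
For every $\tau\in\R$, the equation $F=i\tau$ has at most $\cN$ distinct solutions in $D$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_k$ be distinct solutions. Since $w\not\equiv0$, the map $F$ is not constant. Near each point it is therefore topologically equivalent to a power $\zeta\mapsto\zeta^m$.

It follows that the two rays $h\mapsto i(\tau\pm h)$, $h\ge0$, have maximal lifts starting at $Z_j$. Each lift leaves every compact subset of $D$. Indeed, this is clear if it is defined for all $h$. If it is defined on a bounded interval and has a limit point in $D$, the local form of $F$ shows that it converges to that point and can be continued.

Together the two lifts form an arc $\gamma_j\subset\{w=0\}$, along which $w^*$ is strictly monotone. This arc is simple and properly embedded in $D$, and it contains no $Z_i$ with $i\ne j$.

Consider $D_j=D\setminus(\gamma_1\cup\dots\cup\gamma_{j})$, with $D_0=D$. Its complement in the Riemann sphere is connected, so its components are simply connected. Let $E$ be the component of $D_{j-1}$ that contains $Z_j$. The component of $\gamma_j\cap E$ through $Z_j$ is a simple arc properly embedded in $E$, and so it separates $E$, by the Jordan curve theorem. Thus $D_j$ has more components than $D_{j-1}$, and $D_k$ has at least $k+1$.

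The set $\{w=0\}$ has empty interior, so each component of $D_k$ contains a component of $D\cap\{w\ne0\}$. By Lemma \ref{count}, $k+1\le\cN$.
\end{proof}

\begin{lemma}[Interior doubling]\label{interior}
If $\Delta_{8r}(Z)\subset D$, then
\[
\sup_{\Delta_{2r}(Z)}|w|\le C\sup_{\Delta_r(Z)}|w|.
\]
\end{lemma}

\begin{proof}
Normalize so that $\sup_{\Delta_r(Z)}|w|=1$ and $w^*(Z)=0$, and take $\sigma_0=\sigma(Z)$. In $\Delta_{4r}(Z)$ the ratio $\sigma/\sigma_0$ is bounded above and below, and $|\nabla\sigma|\le C\sigma/r$. The interior gradient estimate gives $|F|\le C$ in $\Delta_{r/2}(Z)$.

Write $F=f\circ\chi$ in $\Delta_{4r}(Z)$, where the dilatation of $\chi$ is bounded in terms of $n$. By Mori's distortion theorem there is $\theta=\theta(n)\in(0,1/2)$ such that
\[
\chi(\Delta_{r/2}(Z))\supset\{|\zeta|<\theta\},\qquad\chi(\Delta_{2r}(Z))\subset\{|\zeta|<1-\theta\}.
\]
By Lemma \ref{valence}, $f$ belongs to the class of holomorphic functions in $\D$ that are bounded by $C$ in $\{|\zeta|<\theta\}$ and take each of the values $0$ and $i$ at no more than $\cN$ points. It suffices to show that this class is uniformly bounded in $\{|\zeta|\le1-\theta\}$.

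Let $f_j$ be a sequence in the class. Along a subsequence, the points where $f_j\in\{0,i\}$ accumulate only on a finite set $\Sigma\subset\overline\D$. By Montel's theorem, the sequence is normal in the connected set $\D\setminus\Sigma$. No subsequence can tend to infinity, because of the bound near $0$. So $f_j$ is uniformly bounded on a circle $|\zeta|=\rho$, with $1-\theta<\rho<1$, that misses $\Sigma$. The maximum modulus principle gives the same bound inside the circle.
\end{proof}

For $Z\in D$ let $d(Z)=\operatorname{dist}(Z,\p D)$ and
\[
\mu(Z)=\sup_{\Delta_{d(Z)/16}(Z)}|w|.
\]
By Lemma \ref{interior}, $\mu(Z')\le C\mu(Z)$ whenever $|Z'-Z|\le d(Z)/100$. In a half disc or a quarter disc, any two points $Z,Z'$ can be joined by a Harnack chain of at most $C\log\big(2+|Z-Z'|/\min(d(Z),d(Z'))\big)$ such steps. Hence there is $L=L(n,s,p,\cN)>0$ such that
\begin{equation}\label{chain}
\mu(Z')\le C\Big(1+\frac{|Z-Z'|}{\min(d(Z),d(Z'))}\Big)^L\mu(Z),\qquad Z,Z'\in D.
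\end{equation}
This bound degenerates at the boundary. Lemma \ref{holder} removes the degeneracy.

\begin{prop}[Doubling up to the boundary]\label{bdry}
Let $x_0\in\Om$ and $Z=\pi(x_0,0)$. If $\Delta_{8r}(Z)\subset\Delta$, then
\[
\G(x_0,2r)\le C_1\,\G(x_0,r),\qquad C_1=C_1(n,s,p,\cN).
\]
\end{prop}

\begin{proof}
The point $Z'=Z+(r/4,r/4)$ has $d(Z')=r/4$. By \eqref{supw}, $\mu(Z')\le\G(x_0,r)$.

Let $Y_1$ be a maximum point of
\[
\Phi(Y)=(3r-|Y-Z|)^L|w(Y)|\qquad\text{in }\overline{\Delta_{3r}(Z)}\cap\overline Q.
\]
The maximum is positive. Put $\rho=(3r-|Y_1-Z|)/2$. Then
\[
|w|\le2^L|w(Y_1)|\qquad\text{in }\Delta_\rho(Y_1)\cap\overline Q.
\]
Write $Y_1=(t,y)$. The ball $\B_\rho^+((te_1,y))$ is admissible. By Lemma \ref{holder} and \eqref{supw}, there is $\eta=\eta(n,s,p,\cN)\in(0,1/6)$ such that the point $Y_2=Y_1+(\eta\rho,\eta\rho)$ satisfies
\[
|w(Y_2)|\ge\tfrac12|w(Y_1)|.
\]
We have $d(Y_2)\ge\eta\rho$, $\eta\rho\le r/4$ and $|Y_2-Z'|\le4r$. So \eqref{chain} gives
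\[
|w(Y_1)|\le2\mu(Y_2)\le C\Big(\frac r{\eta\rho}\Big)^L\mu(Z').
\]
Therefore $\Phi(Y_1)\le Cr^L\,\G(x_0,r)$. Since $\Phi\ge r^L|w|$ in $\Delta_{2r}(Z)\cap\overline Q$, the proof is complete.
\end{proof}

\begin{prop}\label{zeros}
The function $t\mapsto u(te_1)$ has at most $\cN$ zeros in $I$.
\end{prop}

\begin{proof}
Each component of $\{t\in I:w(t,0)\ne0\}$ lies in the closure of exactly one component of $D\cap\{w\ne0\}$. We claim that different intervals correspond to different components.

Otherwise there are interior points $\tau_1<\tau_0<\tau_2$ of $I$ such that $w(\tau_0,0)=0$, while $(\tau_1,0)$ and $(\tau_2,0)$ are joined by a simple arc $\gamma$ on which $w\neq0$ and which lies in $D$ except for its endpoints. Say $w>0$ on $\gamma$. Let $E$ be the Jordan domain bounded by $\gamma$ and $[\tau_1,\tau_2]\times\{0\}$.

A component of $D\cap\{w<0\}$ that meets $E$ is contained in $E$, so its closure misses $S$. This is excluded by Lemma \ref{count}. Hence $w\ge0$ in $E$, and $U\ge0$ in a half ball centered at $\tau_0e_1$. Lemma \ref{hopf} gives $u(\tau_0e_1)>0$, a contradiction.

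By the claim and Lemma \ref{count}, $\{t\in I:w(t,0)\ne0\}$ has at most $\cN$ components. By \eqref{wucp} it is dense in $I$. Its complement thus consists of at most $\cN-1$ interior points of $I$, and possibly the endpoint $t=0$ when $n\ge2$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
Under (V), every $x_*\in\Om$ has a good neighborhood. If $V\le0$, condition (a) always holds. If $sp>1$, we take an interval, ball or annulus of small measure. So the results of Section \ref{S:count} apply near every point of $\Om$. The statement on the zeros follows from Proposition \ref{zeros} and the compactness of $F$.

Let $x_0$ be close to $x_*$ and let $r$ be small, so that Proposition \ref{bdry} applies. Let $\delta$ be given by Lemma \ref{cauchy} for $\ve=1/(2C_1)$. Since $\G(x_0,r)>0$ and
\[
\G(x_0,r/2)\ge C_1^{-1}\G(x_0,r)>\ve\,\G(x_0,r),
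\]
the conclusion of that lemma fails. Hence $\sup_{B_r(x_0)}|g|>\delta\,\G(x_0,r)$, and
\[
\sup_{B_{2r}(x_0)}|u|^q\le\G(x_0,2r)\le C_1\G(x_0,r)\le\frac{C_1}\delta\sup_{B_r(x_0)}|u|^q.
\]
This is \eqref{doub} near $x_*$, with a constant that depends only on $n,s,p$ and $\cN$. A finite covering of $F$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\not\equiv0$, and let $x_0\in\Om$. Fix $r_1<r_0$, with $r_0$ and $C$ given by Theorem \ref{doubling} for $F=\{x_0\}$. By \eqref{doub},
\[
\sup_{B_{2^{-k}r_1}(x_0)}|u|\ge C^{-k}\sup_{B_{r_1}(x_0)}|u|,\qquad k\ge0.
\]
The last supremum is positive by \eqref{wucp}. So $u$ does not vanish to infinite order at $x_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{meas}]
Suppose that $\{u=0\}\cap\Om$ has positive measure, and let $x_*\ne0$ be one of its density points. For small $\rho$ and $x\in B_\rho(x_*)$,
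\[
\kappa(x)\ge(2\rho)^{-n-\alpha}\,|\{u=0\}\cap B_\rho(x_*)|\ge c\rho^{-\alpha}\ge\|V\|_\infty.
\]
If $n\ge2$, then $\kappa$ is radial, and the same bound holds in the annulus $||x|-|x_*||<\rho$. So $x_*$ has a good neighborhood, of type (a). By Proposition \ref{zeros}, the zero set of $u$ has measure zero near $x_*$. This contradicts the choice of $x_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eig}]
By Theorems \ref{main} and \ref{doubling}, the zeros of $u$ in $(-1,1)$ are isolated and of finite order. Since $sp>1$, the function $u$ is continuous on $\R$. So $U$ is continuous in $\overline{\R^2_+}$, and it tends to zero at infinity.

Let $\cO$ be a component of $\{U\ne0\}$ in $\overline{\R^2_+}$, and let $A\subset(-1,1)$ be its trace. The proof of Lemma \ref{force} applies to $\cO$. Indeed, the decay of $U$ justifies the maximum principle if $\cO$ is unbounded, and $\vf_\ve$ still has compact support in $A$. Hence $A\neq\emptyset$ and
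\[
0<\tfrac12[u]_A^p\le\lambda\int_A|u|^p.
\]
By Lemma \ref{poinc}, $|A|\ge c\lambda^{-1/\alpha}$. Different components have disjoint traces, so their number $M$ is at most $C\lambda^{1/\alpha}$.

Consider $k$ consecutive components of $\{u\ne0\}$, and label each by the component of $\{U\ne0\}$ that contains it. Two adjacent intervals have different labels. If not, they are joined by an arc on which, say, $U>0$. Then $U\ge0$ under the arc by the maximum principle, and Lemma \ref{hopf} is violated at their common endpoint.

By planarity, the sequence of labels also contains no subsequence $\cO,\cO',\cO,\cO'$ with $\cO\ne\cO'$. A sequence in $M$ symbols with these two properties has length at most $2M-1$, see \cite{DS}. Thus $k\le2M-1$, and $u$ has at most $2M-2\le C\lambda^{1/(sp)}$ zeros in $(-1,1)$.
\end{proof}

\end{document}
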